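# The sharp threshold for radiative transport in the Schrödinger equation with a long-range random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez derived a radiative transfer equation with singular kernel from the Schrödinger equation with a slowly decorrelating Gaussian potential. His theorem requires a singularity of order θ<1, an accelerated time scale for the potential, and mixed states with L²-bounded Wigner transform. We replace his integrability hypotheses by one necessary and sufficient condition, which for power laws is θ<2. We also treat the unaccelerated scaling that he left open, and prove self-averaging for arbitrary pure states. For power laws we obtain a rate of convergence and a central limit theorem at the scale $\varepsilon^{1-\theta/2}$.

## 1. Setting and results

### 1.1 The model

Fix $d\ge1$ and $\gamma\ge0$. For $0<\varepsilon\le1/2$ put $\tau=\varepsilon^{1+\gamma}$ and $\kappa=\varepsilon^\gamma$, and consider

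$$i\varepsilon\partial_t\phi+\frac{\varepsilon^2}{2}\Delta\phi-\varepsilon^{(1-\gamma)/2}\,V\Big(\frac t\tau,\frac x\varepsilon\Big)\phi=0 .\tag{1}$$

The standard weak-coupling scaling is $\gamma=0$.

Let $R\ge0$ and $g>0$ be even Borel functions on $\mathbb B=\{0<|p|\le p_*\}\subset\mathbb R^d$. All $p$-integrals are over $\mathbb B$. Throughout we assume $\int|p|^2R\,dp<\infty$, and we set

$$\sigma=R/g,\qquad \mu(dp)=|p|^2\sigma(p)\,dp .$$

For a mode $m=(p,\vartheta)\in\mathbb B\times\{0,\pi/2\}$ let $e_m(x)=e^{i(p\cdot x/\varepsilon+\vartheta)}$. With $B(ds,dm)$ a real white noise, define

$$z_t(dm)=\int_{-\infty}^t\sqrt{2g/\tau}\,e^{-g(t-s)/\tau}B(ds,dm),\qquad V\Big(\frac t\tau,\frac x\varepsilon\Big)=\int\sqrt R\,\big(\operatorname{Re}e_m(x)-\cos\vartheta\big)z_t(dm).$$

If $R\in L^1$, then, up to an irrelevant function of time, $V$ is the stationary Gaussian field with covariance $\int R\,e^{-g|t|}e^{ip\cdot y}dp$. This is the model of [G1], with $R=(2\pi)^{-d}\widehat R_0$. In general $V$ has stationary increments. The unitary propagator $U_t$ of (1) is constructed in Section 4.

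For a deterministic initial state $\rho$, define the Wigner transform $W_t=W_t^\varepsilon$ by

$$\langle W_t,a\rangle=\operatorname{Tr}\big(U_t\rho U_t^*\operatorname{Op}(a)\big),\qquad a\in\mathcal S=\mathcal S(\mathbb R^d_x\times\mathbb R^d_k),$$

where $\operatorname{Op}(a)=a^w(x,-i\varepsilon\nabla)$ is the Weyl quantization. We use two classes of data.

- **Class M:** $\rho$ is self-adjoint and Hilbert–Schmidt, with $\|W_0\|_{L^2}\le1$. After normalization this contains the mixtures used in [G1].
- **Class T:** $\rho\ge0$ and $\operatorname{Tr}\rho\le1$. This contains every normalized pure state.

Write

$$D_pa=a(x,k+\tfrac p2)-a(x,k-\tfrac p2),\qquad w_p(k)=\frac{1}{1+(\kappa\,k\cdot p/g(p))^2},\qquad \mathcal L^F_\kappa a=\int_F\sigma\,D_p(w_pD_pa)\,dp .$$

The collision operator $\mathcal L_\kappa=\mathcal L_\kappa^{\mathbb B}$ is thus

$$\mathcal L_\kappa a(k)=\mathrm{p.v.}\!\int\frac{2g(p)R(p)}{g(p)^2+\kappa^2(k\cdot p+|p|^2/2)^2}\,\big(a(k+p)-a(k)\big)\,dp .$$

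Let $P^\kappa_t$ be the semigroup of $k\cdot\nabla_x+\mathcal L_\kappa$ (Lemma 4). The symbols $\mathcal L$ and $P_t$ refer to the limiting value of $\kappa$, which is $1$ if $\gamma=0$ and $0$ if $\gamma>0$. The radiative transfer equation is

$$\partial_t\overline W+k\cdot\nabla_x\overline W=\mathcal L\overline W .\tag{2}$$

The main example is the power law

$$R=\chi(p)|p|^{2-2\alpha-d},\qquad g=\nu|p|^{2\beta},\qquad \theta=2(\alpha+\beta-1).\tag{3}$$

Here $\chi\ge0$ is even and continuous on the closed ball, $\chi(0)>0$, $\nu>0$, $\alpha<2$ and $\beta\ge0$. Then $\sigma=\nu^{-1}\chi|p|^{-d-\theta}$.

### 1.2 Previous results

For Markov potentials with a spectral gap, Bal, Papanicolaou and Ryzhik proved convergence of the mean Wigner transform [BPR1], and self-averaging for $L^2$-bounded data [BPR2]. Fannjiang [F] treated $L^2$ data in media with an integrable maximal correlation coefficient. These hypotheses exclude (3) when $\beta>0$.

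To my knowledge, the best result in the long-range case is that of Gomez [G1, Theorem 2.2]. It gives convergence in probability to (2), without a rate, when

$$0<\gamma<1,\qquad \rho\text{ is in class M},\qquad \int R\,(|p|/g)^j\,dp<\infty\quad(j=0,1,2,3).\tag{4}$$

For power laws this forces $\theta<1$. The case $\gamma=0$ is explicitly left aside there.

The sequel [G2] restates this limit and studies shorter time scales. The papers [BKR, GR] concern the wave function, and [GPR] studies singular transfer equations themselves. Self-averaging for pure states is known in short-range models, either static on a lattice [C, Bu] or white in time [BP]. Fluctuations for spatially localized data were studied in [KPR, KR].

### 1.3 New results

When $\gamma=0$ we use one of two hypotheses to control the $k$-dependence of the kernel:

$$\text{(H1)}\quad |p|\le Cg(p),\qquad\qquad\text{(H2)}\quad\int R\Big(\frac{|p|}{g}+\frac{|p|^2}{g^2}\Big)dp<\infty .$$

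**Theorem 1 (convergence).** *Let $\gamma\ge0$ and assume*

$$\mu(\mathbb B)=\int\frac{|p|^2R(p)}{g(p)}\,dp<\infty.\tag{5}$$

*If $\gamma=0$, assume also (H1) or (H2). Then for every $a\in\mathcal S$ and $T>0$,*

$$\lim_{\varepsilon\to0}\ \sup_\rho\ \mathbb E\sup_{t\le T}\big|\langle W_t,a\rangle-\langle W_0,P_ta\rangle\big|^2=0,\tag{6}$$

*where $\rho$ ranges over class M. If in addition $\int\log_+(1/g)\,d\mu<\infty$, then (6) also holds with $\rho$ ranging over class T.*

*In either case, if $W_0^\varepsilon\to\overline W_0$ in $\mathcal S'$, then $W^\varepsilon$ converges weakly, in probability and locally uniformly in time, to the unique weak solution of (2) with datum $\overline W_0$.*

The integrability conditions in (4) imply (5), (H2) and the logarithmic condition. So Theorem 1 contains Gomez's theorem, and extends it to $\gamma=0$ and to pure states under his own assumptions on the medium.

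For power laws, Theorem 1 covers both classes of data and every $\theta<2$. It allows any $\beta$ if $\gamma>0$, and any $\beta\le1/2$ if $\gamma=0$.

**Theorem 2 (necessity).** *Suppose $\mu(\mathbb B)=\infty$. If $\gamma=0$, assume (H1). Then for every $a\in L^2(\mathbb R^{2d})$ and $T>0$, uniformly over class M,*

$$\mathbb E\sup_{t\le T}\Big|\int_0^t\langle W_s,a\rangle\,ds\Big|^2\to0 .$$

*Consequently, if $W_0^\varepsilon\rightharpoonup\overline W_0\ne0$, no subsequence of $W^\varepsilon$ converges in law in $C([0,T];L^2_{\rm weak})$.*

Thus, in the scaling of [G1], condition (5) is necessary and sufficient.

**Theorem 3 (rate and fluctuations).** *Take (3) with $\beta\le1/2$ and $0<\theta<2$. Let $\gamma\ge0$, let $\rho$ be in class M, and fix $t>0$ and a real $a\in\mathcal S$. Put $\Delta_\varepsilon=\langle W_t,a\rangle-\langle W_0,P_t^\kappa a\rangle$.*

*(i) $\mathbb E\Delta_\varepsilon^2$ is $O(\varepsilon)$ if $\theta<1$, $O(\varepsilon\log\frac1\varepsilon)$ if $\theta=1$, and $O(\varepsilon^{2-\theta})$ if $\theta>1$.*

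*(ii) Suppose also that $2-\theta<\min(d,1+\gamma)$, that $2\beta<1+\gamma$, and that $W^\varepsilon_0\rightharpoonup\overline W_0$. Then $\varepsilon^{\theta/2-1}\Delta_\varepsilon$ converges in law to a centered Gaussian of variance*

$$v=\frac{2\chi(0)}{\nu}\int_0^t\!\!\int_{\mathbb R^d}\big|\langle\overline W_s,\,e^{i\xi\cdot x}\,\xi\cdot\nabla_kP_{t-s}a\rangle\big|^2\frac{d\xi\,ds}{|\xi|^{d+\theta}} .$$

By continuity at $s=t$, we have $v>0$ whenever $\nabla_x\cdot\int\overline W_t\nabla_ka\,dk\not\equiv0$. The rate in (i) is then optimal for $\theta>1$ and $2\beta<1+\gamma$. For example, the Kolmogorov exponents $R\sim|p|^{-d-2/3}$, $g\sim|p|^{2/3}$ give $\theta=4/3$ and fluctuations of order $\varepsilon^{1/3}$.

I do not know whether the logarithmic condition for class T can be dropped. The case $\gamma=0$ with neither (H1) nor (H2) is not treated.

### 1.4 Method and credit

The first corrector is the usual one [BPR1, G1], but we apply it only to fast modes. The slow modes and the quadratic remainder are controlled by an inequality for the full propagator (Lemma 5).

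That inequality is a Kipnis–Varadhan type bound [KV], proved by the forward–backward martingale decomposition of Lyons and Zheng [LZ]. Removing the anticipating factor by an isometry is an idea used by Naor and Peres for cocycles on groups [NP]. Noncommutative Khintchine bounds were applied to Dyson series in [BDH]. For pure states we also use a version of the Ozawa–Tsutsumi bilinear estimate [OT], which we prove.

Unless stated otherwise, constants do not depend on $\varepsilon$, on $\rho$, or on the cutoff $\delta$ introduced below. By linearity, test functions may be taken real.

## 2. Norms and the limit equation

Write $a(x,k)=\int e^{i\xi\cdot x}\hat a(\xi,k)\,d\xi$, and let $X$ be the completion of $\mathcal S$ for

$$\|a\|=\|a\|_{L^2}+\int\sup_k|\hat a(\xi,k)|\,d\xi .$$

Conjugation, translation in $k$ and multiplication by $e^{i\xi\cdot x}$ preserve this norm. Also $\|f(k)a\|\le\|f\|_\infty\|a\|$ and $\|D_pa\|\le|p|\,\|\nabla_ka\|$, where $\|\nabla_ka\|=\sum_i\|\partial_{k_i}a\|$.

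Let $S_q$ denote the Schatten class. We have

$$\|\operatorname{Op}(a)\|_{S_2}=(2\pi\varepsilon)^{-d/2}\|a\|_{L^2},\qquad \|\rho\|_{S_2}=(2\pi\varepsilon)^{d/2}\|W_0\|_{L^2}.$$

Moreover $\|\operatorname{Op}(a)\|_{\rm op}\le\|a\|$, because $\operatorname{Op}(e^{i\xi\cdot x}f(k))=e^{i\xi\cdot x/2}f(-i\varepsilon\nabla)e^{i\xi\cdot x/2}$. Hence $\|\operatorname{Op}(a)\|_{S_q}\le\varepsilon^{-d/q}\|a\|$ for $q\ge2$.

From now on,

$$q=2\ \text{ for class M},\qquad q=2+\log(1/\varepsilon)\ \text{ for class T}.$$

Put $[a]=\|\rho\|_{S_{q'}}\|\operatorname{Op}(a)\|_{S_q}$, with $q'$ the conjugate exponent. In both cases,

$$|\langle W_t,a\rangle|\le[a]\le e^d\|a\|.\tag{7}$$

**Lemma 4.** *Assume (5), let $\kappa\in[0,1]$, and suppose that either (a) $\kappa|p|\le C_0g$, or (b) (H2) holds. Put $\mathcal A=k\cdot\nabla_x+\mathcal L_\kappa$.*

1. *For $a$ in a bounded subset of $\mathcal S$, the functions $p\mapsto\sigma\|D_p(w_pD_pa)\|$ have a common integrable majorant.*
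2. *There are contraction semigroups $P^\kappa_t$ and $Q^n_t$ on $X$ with the following properties for $a\in\mathcal S$. The path $Q^n_\cdot a$ lies in $C^1([0,T];\mathcal S)$. In $X$, uniformly on $[0,T]$, we have $Q^n_ta\to P^\kappa_ta$ and $(\partial_t-\mathcal A)Q_t^na\to0$. Finally, $P^\kappa_ta-a=\int_0^tP^\kappa_s\mathcal Aa\,ds$.*
3. *In case (a), $P^\kappa_\cdot a$ is bounded in $C^1([0,T];\mathcal S)$, uniformly in $\kappa$ for fixed $C_0$.*

*Proof.* Each $k$-derivative of $w_p$ of order $\ell$ is bounded by $C_\ell(\kappa|p|/g)^\ell w_p$. In case (a) this gives the majorant $C|p|^2\sigma$. In case (b), $C|p|\sigma$ is a majorant. This proves part 1.

Let $F_n=\{|p|\ge1/n,\ g\ge1/n\}$, and let $Q^n_t$ be the semigroup of $k\cdot\nabla_x+\mathcal L^{F_n}_\kappa$. The operator $\mathcal L_\kappa^{F_n}$ is a bounded symmetric jump generator in $k$. Its jumps are bounded, and its rates have bounded derivatives of all orders. So $Q_t^n$ preserves $\mathcal S$ and contracts $L^2$. It also contracts $\sup_k|\hat a(\xi,k)|$ for each $\xi$, since transport acts on $\hat a$ as multiplication by $i\xi\cdot k$. We need bounds uniform in $n$.

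*Case (a).* Let $|a|_\ell^2=\sum_\Pi\|\Pi a\|_{L^2}^2$, where $\Pi$ runs over monomials of degree at most $\ell$ in $x,k,\partial_x,\partial_k$, with the derivatives on the right. Then

$$\|[\Pi,D_p]a\|_{L^2}\le C|p|\,|a|_{\ell-1},\qquad |D_pa|_{\ell-1}\le C|p|\,|a|_\ell .$$

Therefore $\Pi(w_pD_pa)=w_p(D_p\Pi a+h)$ with $\|h\|_{L^2}\le C|p|\,|a|_\ell$. As $D_p$ is antisymmetric and $0<w_p\le1$,

$$\big(\Pi D_p(w_pD_pa),\Pi a\big)\le-\big(w_p(D_p\Pi a+h),D_p\Pi a\big)+C|p|^2|a|_\ell^2\le C'|p|^2|a|^2_\ell .$$

Transport is antisymmetric, and its commutator with $\Pi$ has degree at most $\ell$. Integrating against $\sigma$ and using Gronwall's lemma gives $|Q^n_ta|_\ell\le e^{C_\ell t}|a|_\ell$.

*Case (b).* Let $u=Q^n_ta$. Then $\partial_{k_i}u$ solves the same equation with source

$$\partial_{x_i}u+\int_{F_n}\sigma D_p\big((\partial_{k_i}w_p)D_pu\big)dp .$$

Its norm is at most $\|\partial_{x_i}a\|+C\|\nabla_ku\|\int R|p|^2g^{-2}dp$. By Duhamel and Gronwall, $\|\nabla_kQ_t^na\|\le C$ on $[0,T]$.

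In both cases the majorants above give $\sup_{t\le T}\int_{F_n^c}\sigma\|D_p(w_pD_pQ^n_ta)\|\,dp\to0$. By Duhamel's formula, $Q^n_ta$ is Cauchy in $X$, uniformly on $[0,T]$. Define $P^\kappa_t$ as the limit. Parts 2 and 3 follow by passing to the limit. ∎

A *weak solution* of (2) is a locally bounded, weak-* continuous $X^*$-valued path that satisfies (2) against every $a\in\mathcal S$. The space $X^*$ contains $L^2$ and all finite measures. Testing against $Q^n_{t-s}a$ shows that the unique weak solution is given by $\langle\overline W_t,a\rangle=\langle\overline W_0,P_ta\rangle$.

## 3. A forward–backward inequality

We first work with finitely many modes:

$$V(t/\tau,x/\varepsilon)=\sum_m\sqrt{r_m}\,z_m(t)\big(\operatorname{Re}e_m-\cos\vartheta\big),\qquad dz_m=-\lambda_mz_m\,dt+\sqrt{2\lambda_m}\,dB_m,\qquad\lambda_m=g_m/\tau .$$

The $z_m$ are independent and stationary, with variance one. Modes come in pairs $(p,0)$, $(p,\pi/2)$ with the same $r_m$ and $g_m$.

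Since $i[\operatorname{Re}e_m,\operatorname{Op}(a)]=\operatorname{Op}(\operatorname{Im}(e_m)D_pa)$, for $a\in C^1([0,T];\mathcal S)$ we have, in $S_2$,

$$\frac d{dt}U_t^*\operatorname{Op}(a)U_t=U_t^*\operatorname{Op}\Big((\partial_t+k\cdot\nabla_x)a+\tau^{-1/2}\sum_m\sqrt{r_m}\,z_m\operatorname{Im}(e_m)D_pa\Big)U_t .\tag{8}$$

Ball, Carlen and Lieb [BCL] proved that for $q\ge2$,

$$\tfrac12\big(\|A+A'\|_{S_q}^2+\|A-A'\|_{S_q}^2\big)\le\|A\|_{S_q}^2+(q-1)\|A'\|_{S_q}^2 .$$

Apply this successively to conditionally symmetric increments. For deterministic $A_m$ and adapted $S_2$-valued $\Theta_m$, we get

$$\mathbb E\Big\|\sum_m z_mA_m\Big\|^2_{S_q}\le q\sum_m\|A_m\|^2_{S_q},\qquad \mathbb E\Big\|\sum_m\int\Theta_m\,dB_m\Big\|_{S_q}^2\le q\sum_m\mathbb E\int\|\Theta_m\|_{S_q}^2\,ds .\tag{9}$$

The second bound holds first for step functions, and then by approximation.

**Lemma 5.** *Let $\varphi_m(s,z)$ be affine in $z$, with coefficients in $C^1([0,T];\mathcal S)$, and let $\partial_m^*=z_m-\partial_{z_m}$. For $0\le t_0\le t_1\le T$,*

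$$\mathbb E\sup_{t_0\le t\le t_1}\Big|\int_{t_0}^t\Big\langle W_s,\sum_m\partial_m^*\varphi_m(s,z(s))\Big\rangle ds\Big|^2\le13\,q\sum_m\frac1{\lambda_m}\int_{t_0}^{t_1}\mathbb E\,[\varphi_m(s,z(s))]^2\,ds .$$

*Proof.* We prove the corresponding $S_q$ bound for the operator integral, and then pair with $\rho$. By stationarity and unitary invariance we may take $[t_0,t_1]=[0,T]$. Put $\Theta_m(s)=U_s^*\operatorname{Op}(\varphi_m(s,z(s)))U_s$.

By reversibility, $\hat z(s)=z(T-s)$ solves the same Ornstein–Uhlenbeck equation, with Brownian motions $\hat B_m$ in its own filtration. The process

$$\hat\Theta_m(s)=U_T\,\Theta_m(T-s)\,U_T^*$$

is adapted to that filtration, because $U_TU_{T-s}^*$ depends only on $z|_{[T-s,T]}$.

Consider Riemann sums for $\int_0^t\Theta_m\,dz_m$. The left-endpoint sums converge in probability, in $S_2$, to

$$-\lambda_m\int_0^tz_m\Theta_m\,ds+\sqrt{2\lambda_m}\int_0^t\Theta_m\,dB_m .$$

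After conjugation by $U_T$, the right-endpoint sums are the negatives of left-endpoint sums for $\int_{T-t}^T\hat\Theta_m\,d\hat z_m$. So they converge to

$$\lambda_m\int_0^tz_m\Theta_m\,ds-\sqrt{2\lambda_m}\;U_T^*\Big(\int_{T-t}^T\hat\Theta_m\,d\hat B_m\Big)U_T .$$

By (8), $\Theta_m$ is affine in $z(s)$ with pathwise $C^1$ coefficients. The right sums minus the left sums therefore converge to the covariation $2\lambda_m\int_0^tU_s^*\operatorname{Op}(\partial_{z_m}\varphi_m)U_s\,ds$. Comparing these limits,

$$\int_0^tU_s^*\operatorname{Op}\Big(\sum_m\partial_m^*\varphi_m\Big)U_s\,ds=N_t+U_T^*\big(\hat N_T-\hat N_{T-t}\big)U_T .$$

Here $N_t=\sum_m(2\lambda_m)^{-1/2}\int_0^t\Theta_m\,dB_m$, and $\hat N$ is defined in the same way from $\hat\Theta$ and $\hat B$.

The anticipating factor $U_T$ does not change the $S_q$ norm. Doob's inequality and (9) now give the claim, with constant $(2+1+2)^2q/2\le13q$. ∎

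## 4. The corrector identity

We return to the model of Section 1. A Borel family of real symbols $j_p\in C^1([0,T];\mathcal S)$ is *admissible* if the symbols $j_p/|p|$ lie in a bounded subset $\mathcal J$ of that space. An example is $Da=(D_pa)_p$. For Borel $F\subset\mathbb B$ put

$$I_t^F[j]=\tau^{-1/2}\int_0^t\Big\langle W_s,\int_{p\in F}\sqrt R\,\operatorname{Im}(e_m)\,j_p(s)\,z_s(dm)\Big\rangle ds .$$

The inner integral is an $L^2(\mathbb R^{2d})$-valued Wiener integral. The next proposition does not assume (5).

**Proposition 6.**

*(a) For $a\in C^1([0,T];\mathcal S)$,*

$$\langle W_t,a_t\rangle-\langle W_0,a_0\rangle=\int_0^t\langle W_s,(\partial_s+k\cdot\nabla_x)a_s\rangle\,ds+I^{\mathbb B}_t[Da].$$

*(b) If $j$ is admissible and $\|j_p(s)\|\le A|p|$ for $p\in F$ and $s\in[t_0,t_1]$, then*

$$\mathbb E\sup_{t_0\le t\le t_1}|I^F_t[j]-I^F_{t_0}[j]|^2\le C_d\,q\,A^2(t_1-t_0)\,\mu(F).$$

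*(c) Let $j$ be admissible, $0<\delta\le1$ and $F=\{g\ge\delta\}$. Put $b_p=j_p/(1-i\kappa\,k\cdot p/g)$. Then*

$$I_t^F[j]=\int_0^t\Big\langle W_s,\int_F\sigma D_p(w_pj_p)\,dp\Big\rangle ds+M_t+\mathcal R_t,$$

*where $M$ is a continuous martingale with $M_0=0$ and*

$$\langle M\rangle_t=2\int_0^t\!\!\int_F\sigma\,|\langle W_s,e^{ip\cdot x/\varepsilon}b_p(s)\rangle|^2\,dp\,ds .\tag{10}$$

*Set*

$$\Lambda=1+\sup_F\frac{\kappa|p|}g,\qquad N_\delta=1+\int\frac{|p|^2R}{\max(g,\delta)}dp,\qquad\omega=\tau\int_F\frac{d\mu}g .$$

*Then, with $C$ depending only on $d,p_*,T,\mathcal J$,*

$$\sup_{t\le T}\mathbb E\,\mathcal R_t^2\le Cq^2\Lambda^2N_\delta\,\omega,\qquad\mathbb E\sup_{t\le T}\mathcal R_t^2\le Cq^2N_\delta^2\,\delta^{-3}\tau^{1/2}.\tag{11}$$

*Proof.* In Steps 1–3 there are finitely many modes, and integrals against $R\,dp$ mean sums with weights $r_m$. The constants do not depend on the modes.

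**Step 1: the identities.** Part (a) is (8). Part (b) is Lemma 5 with $\varphi_m=\tau^{-1/2}\sqrt{r_m}\operatorname{Im}(e_m)j_p$, together with (7).

For (c), let $m$ range over modes with $p\in F$, and let $m'=(p',\vartheta')$ range over all modes. Define

$$c_p=\frac{j_p}{g-i\kappa\,k\cdot p},\qquad h_m=\sqrt{\tau r_m}\operatorname{Im}(e_mc_p),\qquad G_t=\sum_mz_m(t)h_m(t),\qquad Y_t=\langle W_t,G_t\rangle .$$

We have $(ik\cdot p/\varepsilon-\lambda_m)c_p=-j_p/\tau$. So (8) and Itô's formula give

$$dY_t=-dI^F_t[j]+\langle W_t,G'_t\rangle\,dt+\sum_{m,m'}z_mz_{m'}\langle W_t,C_{mm'}\rangle\,dt+dM_t,$$

where

$$G'_t=\sum_m\sqrt{\tau r_m}\,z_m\operatorname{Im}\big(e_m(\partial_t+k\cdot\nabla_x)c_p\big),\qquad C_{mm'}=\sqrt{r_mr_{m'}}\operatorname{Im}(e_{m'})\operatorname{Im}(e_mD_{p'}c_p),$$

$$dM_t=\sum_m\sqrt{2r_m/g_m}\,\langle W_t,\operatorname{Im}(e_mb_p)\rangle\,dB_m .$$

Since $W_t$ is real, summing over the two phases gives (10). Also

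$$\sum_\vartheta\operatorname{Im}(e_m)\operatorname{Im}(e_mD_pc_p)=D_p\operatorname{Re}c_p=g^{-1}D_p(w_pj_p).$$

Thus $\sum_mC_{mm}$ is the drift in (c), and

$$\mathcal R_t=Y_0-Y_t+\int_0^t\langle W_s,G_s'\rangle\,ds+\int_0^t\sum_{m,m'}(z_mz_{m'}-\mathbf 1_{m=m'})\langle W_s,C_{mm'}\rangle\,ds .\tag{12}$$

**Step 2: the first bound in (11).** Admissibility gives

$$\|c_p\|+\|\partial_tc_p\|+\|k\cdot\nabla_xc_p\|\le C|p|/g,\qquad\|\nabla_kc_p\|\le C\Lambda|p|/g .$$

By (7) and (9), $\mathbb E[G_t]^2+\mathbb E[G'_t]^2\le Cq\omega$.

For the last term of (12), note that

$$z_mz_{m'}-\mathbf 1_{m=m'}=\partial_m^*z_{m'}=\partial_{m'}^*z_m .$$

Use the first representation when $g_m\ge g_{m'}$, and the second otherwise. Apply Lemma 5 and then the first inequality in (9) to each of the two sums. The expected squared supremum of this term is at most

$$Cq^2\sum_{m,m'}\frac{\tau}{\max(g_m,g_{m'})}\,r_mr_{m'}\frac{\Lambda^2|p|^2|p'|^2}{g_m^2}\le Cq^2\Lambda^2N_\delta\,\omega .$$

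This proves the first bound.

**Step 3: the second bound in (11).** Since $\Lambda\le C/\delta$ and $\omega\le\tau N_\delta/\delta$, it remains to bound $\sup_t[G_t]$. Subtracting the forward and backward equations for $z_m$ gives

$$dz_m=\sqrt{\lambda_m/2}\,(dB_m+d\tilde B_m),\qquad\tilde B(t)=\hat B(T-t)-\hat B(T).$$

So $G_t-G_s$ is the sum of $\int_s^t\sum_m z_m\dot h_m$ and two Wiener integrals with deterministic integrands.

We have $\sum_m g_m\|h_m\|^2\le C\tau N_\delta$. On an interval $J$ of length at most $\tau$, (9) and Doob's inequality therefore give

$$\mathbb E\sup_J[G_t]^2\le Cq(\omega+\tau N_\delta)\le Cq\tau N_\delta/\delta .$$

This supremum is a seminorm of a centered Gaussian vector. By the Kahane–Khintchine inequality, its $L^4$ norm is at most a universal constant times its $L^2$ norm. Summing fourth moments over $O(1/\tau)$ intervals gives $\mathbb E\sup_{t\le T}[G_t]^2\le Cq\tau^{1/2}N_\delta/\delta$, as required.

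**Step 4: continuous spectrum.** In this step $\varepsilon$ and $\delta$ are fixed, and constants may depend on them.

The space $C^1([0,T];\mathcal S)$ is separable and metrizable. For each $n$ we can therefore choose finitely many disjoint cells in $\{|p|>1/n\}$ such that:

- each cell lies in $F$ or in $F^c$;
- $p$, $\log|p|$, $\log g$ and $j_p$ oscillate by at most $1/n$ on each cell;
- almost every $p$ is covered for all large $n$.

On each cell, replace $(p,g(p),j_p)$ by its value at one point of the cell. Keep $R$ and the white noise, and discard the uncovered modes. This is a finite-mode model with $r_m=\int_{\rm cell}R$. The sums in its estimates are at most a universal constant times the corresponding integrals.

Let $v_n$ and $v$ be the resulting and the original potentials, as functions of $(t,x)$. By dominated convergence, the variances of $\nabla(v_n-v)$ and $\nabla^2(v_n-v)$ tend to zero pointwise, and they are uniformly bounded. Put $|v|_*=\sup_x|\nabla v|/\langle x\rangle$. Gaussian moment bounds and the embedding $W^{1,d+1}\subset L^\infty$, applied to $\langle x\rangle^{-1}\nabla(v_n-v)$, give

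$$\mathbb E\int_0^T|v_n-v|_*\,dt\to0 .$$

Pass to a subsequence along which the integral tends to zero almost surely.

Let $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$. Differentiating $\|\nabla\psi\|_{L^2}$ and $\|x\psi\|_{L^2}$ shows that

$$\|U^n_t\psi\|_\Sigma\le\exp\Big(C\int_0^t(1+|v_n|_*)\,ds\Big)\|\psi\|_\Sigma .$$

Two solutions in $L^\infty(0,T;\Sigma)$, with potentials $v,v'$ vanishing at $x=0$, satisfy

$$\frac d{dt}\|\psi-\psi'\|_{L^2}^2\le C|v-v'|_*\|\psi\|_\Sigma\|\psi'\|_\Sigma .$$

Hence, for $\psi\in\Sigma$, $U^n_t\psi$ converges in $L^2$, uniformly in $t$, to the unique solution of (1) in $L^\infty(0,T;\Sigma)$. The same argument runs backward in time. This defines a unitary $U_t$, and $U_t^n\to U_t$ strongly, uniformly on $[0,T]$.

Approximating $\rho$ by finite-rank operators gives $W^n\to W$ in $C([0,T];L^2)$ almost surely. All these Wigner transforms have the same deterministic $L^2$ norm. By dominated convergence and the Itô isometry, the integrals $I$, the drifts and the martingales converge in $L^2(\Omega;C[0,T])$. So do the remainders. All identities and bounds pass to the limit. ∎

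## 5. The martingale vanishes

Take $j=Da$, with $a$ in a bounded subset of $C^1([0,T];\mathcal S)$. For all $p\in\mathbb B$ put

$$f_p=\frac{D_pa}{|p|\,(1-i\kappa\,k\cdot p/g)},\qquad n_p(s)=\langle W_s,e^{ip\cdot x/\varepsilon}f_p(s)\rangle .$$

Then $|n_p|\le C$, and

$$\langle M\rangle_t=2\int_0^t\!\!\int_F|n_p(s)|^2\mu(dp)\,ds,\qquad|\hat f_p(s,\xi,k)|\le H(\xi,k):=C\langle\xi\rangle^{-d-1}\langle k\rangle^{-d-1}.\tag{13}$$

**Lemma 7.**

*(i) In class M, $\int|n_p(s)|^2dp\le C\varepsilon^d$ for every $s$.*

*(ii) Under (5), $\mathbb E\int_0^T\!\int|n_p(s)|^2dp\,ds\to0$ uniformly over class T.*

*Consequently, under (5), $\mathbb E\langle M\rangle_T\to0$ uniformly over both classes and uniformly in $\delta$.*

*Proof.* (i) Let $\tilde W_s(\xi,k)=\int W_se^{i\xi\cdot x}dx$. By Cauchy–Schwarz,

$$|n_p(s)|^2\le\|H\|_{L^1}\iint H(\xi,k)\,|\tilde W_s(\xi+p/\varepsilon,k)|^2\,d\xi\,dk .$$

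Integrate in $p$, and use Plancherel's theorem and $\|W_s\|_{L^2}\le1$.

(ii) Since $n_p$ is bounded, it suffices to integrate over $K=\{|p|\ge\eta,\ g\ge\eta\}$ for fixed $\eta>0$. For $p\in K$, the symbols $f_p$ are bounded in $C^1([0,T];\mathcal S)$.

*A free estimate.* We claim that for the Wigner transform $W$ of any state in class T,

$$\int_K\int_{\mathbb R}\big|\langle W,e^{ip\cdot(x/\varepsilon+uk)}f_p(s)\rangle\big|^2du\,dp\le C_\eta .\tag{14}$$

By Minkowski's inequality and (13), it suffices to treat a normalized pure state and a single Fourier component $e^{i\xi\cdot x}\tilde f_p(k)$ with $|\tilde f_p|\le1$. The pairing is then

$$\int\overline{\psi_+(k+p/2)}\,\psi_-(k-p/2)\,\tilde f_p(k)\,e^{iup\cdot k}dk,$$

where $\psi_\pm$ are translates, by $\pm\varepsilon\xi/2$, of the normalized momentum wave function.

Write $p=r\zeta$ with $|\zeta|=1$. Let $\pi_\pm(y)$ be the integral of $|\psi_\pm|^2$ over the hyperplane $k\cdot\zeta=y$. Apply Plancherel in $u$, and Cauchy–Schwarz on each hyperplane. The $u$-integral in (14) is at most

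$$\frac{2\pi}r\int\pi_+(y+r/2)\,\pi_-(y-r/2)\,dy .$$

Now integrate against $r^{d-1}dr\,d\zeta$. Since $r^{d-2}\le C_\eta$ on $K$ and $\int\pi_\pm=1$, we obtain (14).

*Comparison with the free flow.* Fix $L\ge1$. Let $p\in K$, $0\le u\le L$ and $s+\varepsilon u\le T$. Consider the symbol

$$h_t=e^{ip\cdot(x/\varepsilon+u_tk)}f_p(s+\varepsilon u,\ x+\varepsilon u_tk,\ k),\qquad u_t=u-(t-s)/\varepsilon .$$

It satisfies $(\partial_t+k\cdot\nabla_x)h_t=0$. For $t\in[s,s+\varepsilon u]$ we have $\|\nabla_kh_t\|\le C_{L,\eta}$. Moreover

$$\|h_s-e^{ip\cdot(x/\varepsilon+uk)}f_p(s)\|\le C_{L,\eta}\,\varepsilon .$$

Proposition 6(a) and (b), applied on this interval, give

$$\mathbb E\big|n_p(s+\varepsilon u)-\langle W_s,e^{ip\cdot(x/\varepsilon+uk)}f_p(s)\rangle\big|^2\le C_{L,\eta}\,q\varepsilon .$$

Divide $[0,T]$ into intervals of length $\varepsilon L$ and one shorter interval. Apply (14) at the left endpoint of each full interval. Then

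$$\mathbb E\int_0^T\!\!\int_K|n_p|^2dp\,ds\le C_\eta T/L+C_{L,\eta}\,q\varepsilon .$$

Let $\varepsilon\to0$ and then $L\to\infty$. This proves (ii).

The last assertion follows because $n_p$ is bounded and $\mu$ has an integrable density. ∎

## 6. Proof of Theorem 1

Let $\mathcal A=k\cdot\nabla_x+\mathcal L$. Lemma 4 applies to it; for $\gamma>0$, case (a) is automatic. For $a\in C^1([0,T];\mathcal S)$ define

$$Z_t[a]=\langle W_t,a_t\rangle-\langle W_0,a_0\rangle-\int_0^t\langle W_s,(\partial_s+\mathcal A)a_s\rangle\,ds .$$

By Proposition 6, with $F=\{g\ge\delta\}$,

$$Z_t[a]=I_t^{F^c}[Da]+M_t+\mathcal R_t+\int_0^t\langle W_s,(\mathcal L^F_\kappa-\mathcal L)a_s\rangle\,ds .\tag{15}$$

Choose $\delta=\varepsilon^c$, where $c=1/8$ if $\gamma=0$ and $c=\min(1/8,\gamma/2)$ if $\gamma>0$. We bound the expected squared supremum of each term.

*Slow modes.* The bound is $Cq\,\mu(g<\delta)$. In class M this tends to zero by (5). In class T we have $q\le C\log(e/\delta)$, so it is at most $C\int_{g<\delta}\log(e/g)\,d\mu$, which tends to zero.

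*Martingale.* This term tends to zero by Lemma 7 and Doob's inequality.

*Remainder.* Since $N_\delta\le1+\mu(\mathbb B)$, (11) gives the bound $Cq^2\varepsilon^{1/8}$.

*Collision operator.* The part over $F^c$ tends to zero by Lemma 4. For $\gamma=0$ nothing else remains. For $\gamma>0$, use $|w_p-1|\le\kappa|k||p|/g$ and $|\nabla w_p|\le\kappa|p|/g$. They give

$$\|(\mathcal L^F_\kappa-\mathcal L_0^F)a_s\|\le C\kappa\sup_F\frac{|p|}{g}\le C\kappa/\delta\to0 .\tag{16}$$

We conclude that

$$\sup_\rho\mathbb E\sup_{t\le T}|Z_t[a]|^2\to0 .\tag{17}$$

Now let $\mathcal E_t(a)=\langle W_t,a\rangle-\langle W_0,P_ta\rangle$, so that $|\mathcal E_t(a)|\le C\|a\|$. Fix $t$ and $a\in\mathcal S$, and apply (17) on $[0,t]$ to $a_s=Q^n_{t-s}a$. By Lemma 4, $\mathcal E_t(a)-Z_t[a_\cdot]\to0$ as $n\to\infty$, uniformly in $\varepsilon$, $\rho$ and the realization. Thus $\sup_\rho\mathbb E|\mathcal E_t(a)|^2\to0$. By density this holds for all $a\in X$.

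For time-independent $a\in\mathcal S$, Lemma 4 gives

$$\mathcal E_t(a)=Z_t[a]+\int_0^t\mathcal E_s(\mathcal Aa)\,ds .$$

So (17) and dominated convergence prove (6).

Finally, $\{P_ta:t\le T\}$ is compact in $X$, and $W_0^\varepsilon$ is bounded in $X^*$. If $W_0^\varepsilon\to\overline W_0$, then $\langle W^\varepsilon_0,P_ta\rangle\to\langle\overline W_t,a\rangle$ uniformly on $[0,T]$. In class M the convergence extends by density to all $a\in L^2$, which is the topology used in [G1]. ∎

## 7. Proof of Theorem 2

Let $F=\{g\ge\delta\}$. Then $N_\delta$ and $\mu(F)$ are finite, and $\mu(F)\to\infty$ as $\delta\to0$.

For fixed $\delta$ and small $\varepsilon$, we have $\kappa|p|/g\le C$ on $F$, with $C$ independent of $\delta$. This follows from $\kappa\to0$ if $\gamma>0$, and from (H1) if $\gamma=0$. Hence, for real $a\in\mathcal S$, the family

$$j_p=\mathbf 1_F(p)\,w_p^{-1}D_pa$$

is admissible, with $\mathcal J$ independent of $\delta$ and $\varepsilon$.

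Proposition 6(c) reads

$$\int_0^t\langle W_s,\mathcal L_0^Fa\rangle\,ds=I_t^F[j]-M_t-\mathcal R_t .$$

By Proposition 6(b) and (10), the first two terms on the right have expected squared supremum at most $C\mu(F)$. By (11), the last term vanishes as $\varepsilon\to0$. Therefore

$$\limsup_{\varepsilon\to0}\ \sup_\rho\ \mathbb E\sup_{t\le T}\Big|\int_0^t\Big\langle W_s,\frac{\mathcal L_0^Fa}{\mu(F)}\Big\rangle ds\Big|^2\le\frac{C}{\mu(F)} .\tag{18}$$

The operator $-\mathcal L_0^F/\mu(F)$ is the Fourier multiplier in $k$ with symbol

$$\Psi_\delta(y)=\frac1{\mu(F)}\int_F4\sin^2(p\cdot y/2)\,\sigma(p)\,dp .$$

These functions are entire. They satisfy $|\Psi_\delta(y)|\le|y|^2e^{p_*|\operatorname{Im}y|}$ and $\Delta\Psi_\delta(0)=2$. By Montel's theorem, along some sequence $\delta\to0$ they converge locally uniformly to an entire function $\Psi\not\equiv0$. In particular $\Psi\neq0$ almost everywhere on $\mathbb R^d$. Also $\Psi_\delta(-i\nabla_k)a\to\Psi(-i\nabla_k)a$ in $L^2$.

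Since $\|W_s\|_{L^2}\le1$, (18) proves the first assertion for every test function $\Psi(-i\nabla_k)a$ with $a\in\mathcal S$. These functions are dense in $L^2$, because $\Psi\ne0$ almost everywhere. So the assertion holds for all test functions.

A limit in law in $C([0,T];L^2_{\rm weak})$ would therefore vanish identically. It would also equal $\overline W_0\neq0$ at time zero, a contradiction. ∎

## 8. Proof of Theorem 3

Here (H1) holds. By Lemma 4, $a_s=P^\kappa_{t-s}a$ is bounded in $C^1([0,t];\mathcal S)$, uniformly in $\varepsilon$. Apply Proposition 6 with $\delta=\tau$. We have $q=2$, and $\Lambda$ and $N_\delta$ are bounded. We obtain

$$\Delta_\varepsilon=M_t+I_t^{F^c}[Da_\cdot]+\mathcal R_t-\int_0^t\langle W_s,\mathcal L_\kappa^{F^c}a_s\rangle\,ds .$$

Since $\|\mathcal L_\kappa^{F^c}a_s\|\le C\mu(F^c)$, part (b) of that proposition and (11) give

$$\mathbb E|\Delta_\varepsilon-M_t|^2\le C\omega_*,\qquad\omega_*=\int\min(1,\tau/g)\,d\mu .\tag{19}$$

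**(i)** Since $\tau\le\varepsilon$ and $g\ge c|p|$,

$$\omega_*\le C\int_0^{p_*}\min(1,\varepsilon/r)\,r^{1-\theta}dr,$$

which has the stated order. Next split the integral in (13) at $|p|=\varepsilon$. Use $|n_p|\le C$ for $|p|<\varepsilon$, and Lemma 7(i) for the rest. This gives

$$\langle M\rangle_t\le C\varepsilon^{2-\theta}+C\varepsilon^d\sup_{\varepsilon\le r\le p_*}r^{2-\theta-d}\le C(\varepsilon^{2-\theta}+\varepsilon^d).\tag{20}$$

Part (i) follows from (19) and (20).

**(ii)** The hypotheses allow us to choose $\varsigma$ with

$$\frac{2-\theta}{1+\gamma}<\varsigma<1,\qquad 2\beta\varsigma<2-\theta .$$

Then $\omega_*\le\tau^\varsigma\int g^{-\varsigma}d\mu=o(\varepsilon^{2-\theta})$. By (19) it suffices to treat $\tilde M=\varepsilon^{\theta/2-1}M$. Substituting $p=\varepsilon\xi$,

$$\langle\tilde M\rangle_t=\frac2\nu\int_0^t\!\!\int_{\varepsilon\xi\in F}\chi(\varepsilon\xi)\,|\xi|^{2-\theta-d}\,|n_{\varepsilon\xi}(s)|^2\,d\xi\,ds .$$

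Fix $s$ and $\xi\ne0$. Since $2\beta<1+\gamma$, we have $\tau/g(\varepsilon\xi)\to0$. So $\varepsilon\xi\in F$ for small $\varepsilon$, and $\kappa\,k\cdot p/g=\tau\,k\cdot\xi/g\to0$.

We also have $a_s\to P_{t-s}a$ in $\mathcal S$. This is trivial for $\gamma=0$. For $\gamma>0$, Duhamel's formula and the first inequality in (16), with $F=\mathbb B$, give convergence in $X$. Boundedness in $\mathcal S$ upgrades it to convergence in $\mathcal S$.

Theorem 1 now shows that, in probability,

$$n_{\varepsilon\xi}(s)\to|\xi|^{-1}\langle\overline W_s,e^{i\xi\cdot x}\xi\cdot\nabla_kP_{t-s}a\rangle .$$

On $|\xi|\le L$ we can use dominated convergence. By Lemma 7(i), the region $|\xi|>L$ contributes at most $CL^{2-\theta-d}$, which tends to zero as $L\to\infty$. Hence $\langle\tilde M\rangle_t\to v<\infty$ in probability.

By (20), $\langle\tilde M\rangle_t$ is uniformly bounded. So for every real $y$,

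$$\mathbb E\exp\big(iy\tilde M_t+\tfrac12y^2\langle\tilde M\rangle_t\big)=1 .$$

It follows that $\mathbb Ee^{iy\tilde M_t}\to e^{-y^2v/2}$. ∎
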